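\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Stationary limits in diffusion problems with free boundaries]{Stationary Limits in Nonlinear Diffusion Problems with Free Boundaries: All Dimensions and Arbitrary Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Lou proved that bounded solutions of $u_t=u_{xx}+f(u)$ with Stefan free boundaries have only stationary solutions in their $\omega$-limit sets. We prove this for $u_t=\Delta u+f(x,u)$ in every dimension, with no symmetry, periodicity, sign or nondegeneracy condition. The result also holds for the Cauchy problem with bounded nonnegative $H^1$ data. It follows from a decomposition of the solution into a part that is nondecreasing in time and a part with finite dissipation. An example shows that the $\omega$-limit set need not be a single point, even in one dimension. When $f$ is independent of $x$, we show that each limit is a constant or a radial ground state, and that in a family of initial data $\sigma\phi$ all but countably many bounded solutions converge to a constant.
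\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the free boundary problem
\begin{equation}\label{p}
\left\{\begin{array}{ll}
u_t=\Delta u+f(x,u), & x\in\Omega(t),\ t>0,\\
u=0,\quad u_t=\mu|\nabla u|^2, & x\in\partial\Omega(t),\ t>0,\\
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x), & x\in\Omega_0.
\end{array}\right.
\end{equation}
Here $\mu>0$, and $\Omega_0\subset\R^N$, $N\ge1$, is a bounded smooth domain. The initial function $u_0\in C(\overline\Omega_0)\cap H^1(\Omega_0)$ is positive in $\Omega_0$ and zero on $\partial\Omega_0$. Of the reaction term we require only that
\begin{equation}\label{f}
\begin{gathered}
f\in C^1(\R^N\times[0,\infty)),\qquad f(x,0)\equiv0,\\
f_u \text{ is bounded on }\R^N\times[0,C]\text{ for every }C>0.
\end{gathered}
\end{equation}
Solutions are understood in the weak sense of Du and Guo \cite{DG}, recalled in section 2, and are extended by zero outside $\Omega(t)$. For $N=1$ they are classical, with $\Omega(t)=(g(t),h(t))$. We admit the value $\mu=\infty$, which stands for the Cauchy problem in $\R^N$. We put $\Omega_\infty=\bigcup_{t>0}\Omega(t)$, and denote by $\omega(u)$ the set of locally uniform limits of $u(t_n,\cdot)$ along sequences $t_n\to\infty$.

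Problem \eqref{p} was proposed by Du and Lin \cite{DuLin} as a model for an invading species. For $N=1$ and $f=f(u)$, Du and Lou \cite[Theorem 1.1]{DL} showed that a bounded solution either tends to a constant zero of $f$, or satisfies $u(t,x)-v(x+\gamma(t))\to0$, where $v$ is an evenly decreasing stationary solution and $\gamma$ is bounded. They conjectured that $\gamma(t)$ converges. This was proved by Du, Lou and Zhou \cite{DLZ1}, who later treated radial solutions in higher dimensions \cite{DLZ2}. These proofs, like that of Du and Matano \cite{DM} for the Cauchy problem, count zeros of functions of one space variable.

For $N\ge2$ and nonradial data, Du, Matano and Wang \cite{DMW} showed, for $f=f(u)$, that $\Omega_\infty$ is bounded or equal to $\R^N$, and that $u\to0$ in the first case. They identified the limit in the second case for logistic $f$. For the Cauchy problem with compactly supported data, Du and Pol\'a\v cik \cite{DP} proved convergence to a stationary solution when $f=f(u)$, $f'$ is locally H\"older continuous, and certain zeros of $f$ are nondegenerate.

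The obstacle to a general result is that the energy tends to $-\infty$ once some level of $u$ spreads. In unbounded domains the gradient structure does not by itself force the limits to be stationary; see \cite{GS,P,PY}. Our first theorem shows that for \eqref{p} all but a finite amount of the dissipation is spent on monotone growth.

\begin{thm}\label{thm:main}
Let $N\ge1$ and $\mu\in(0,\infty]$, let $f$ satisfy \eqref{f}, and let $u$ be a solution of \eqref{p} defined for all $t>0$.

{\rm(i)} There is a function $p(t,x)$, nondecreasing in $t$, such that $0\le p\le u$ and
\begin{equation}\label{key}
\int_0^\infty\!\!\int_{\R^N}|\partial_t(u-p)|^2\le\mathcal A(u_0):=\int_{\R^N}\Big(\frac12|\nabla u_0|^2+\int_0^{u_0}f^-(x,s)\,ds\Big)dx,
\end{equation}
where $f^-=\max\{-f,0\}$. In particular the negative part of $u_t$ belongs to $L^2((0,\infty)\times\R^N)$.

{\rm(ii)} If $u$ is bounded, then every sequence $t_n\to\infty$ has a subsequence along which $u(t_n,\cdot)$ converges locally uniformly to a nonnegative solution of
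\begin{equation}\label{ell}
\Delta v+f(x,v)=0\quad\text{in }\R^N.
\end{equation}
If moreover $\Omega_\infty\ne\R^N$, then $u(t,\cdot)\to0$ locally uniformly.

For $\mu=\infty$ the same holds for every nonnegative $u_0\in H^1(\R^N)\cap L^\infty(\R^N)$.
\end{thm}

On a fixed bounded interval with Dirichlet conditions, bounded solutions converge for every $f(x,u)$ \cite{Ma,Ze}. In view of \cite{DLZ1}, one might expect the same for \eqref{p} when $N=1$. This is false, so (ii) cannot be strengthened to convergence.

\begin{thm}\label{thm:example}
Let $N=1$ and $\mu\in(0,\infty)$. There is a $C^\infty$ function $f$ satisfying \eqref{f} for which \eqref{p} has a bounded global solution whose $\omega$-limit set contains more than one element.
\end{thm}

We next take $f=f(u)$ and $N\ge2$. Let $V_c$ be the solution of
\[
V''+\frac{N-1}{r}V'+f(V)=0,\qquad V(0)=c,\quad V'(0)=0 .
\]
If $V_c>0$ and $V_c'<0$ on $(0,\infty)$, we call $V_c$, and each function $V_c(|x-y|)$, a \emph{ground state} of height $c$. Its limit at infinity may be positive. Let $K$ be the closed convex hull of $\Omega_0$.

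\begin{thm}\label{thm:radial}
Let $N\ge2$ and $\mu\in(0,\infty]$, let $f=f(u)$ be $C^1$ with $f(0)=0$, and let $u$ be a bounded global solution of \eqref{p}. Denote by $c_*$ and $c^*$ the lower and upper limits of $\max u(t,\cdot)$ as $t\to\infty$. Then each $V_c$ with $c\in[c_*,c^*]$ is a constant or a ground state, and there are continuous functions $c:[0,\infty)\to[c_*,c^*]$ and $\gamma:[0,\infty)\to K$ such that
\[
u(t,x)-V_{c(t)}(|x-\gamma(t)|)\to0\quad\text{locally uniformly as }t\to\infty.
\]
If $c_*<c^*$, then every $c\in(c_*,c^*)$ is the height of a ground state.
\end{thm}

Thus $c(t)$ is constant, as in \cite[Theorem 1.1]{DL}, unless the heights of ground states fill an interval. A related condition appears in the work of Muratov and Zhong \cite{MZ} on radially decreasing solutions of the Cauchy problem. Our last theorem needs no such condition. It says that, whatever $f$ is, a solution that does not converge to a constant is a sharp threshold.

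\begin{thm}\label{thm:order}
Let $N,\mu,f$ be as in Theorem \ref{thm:radial}. Let $u$ and $\tilde u$ be bounded global solutions, with possibly different initial domains, such that $\tilde u(\tau,\cdot)>u_0$ on $\overline\Omega_0$ for some $\tau\ge0$. Then
\begin{equation}\label{sep}
\limsup_{t\to\infty}\ \max u(t,\cdot)\le\liminf_{t\to\infty}\tilde u(t,x)\quad\text{for every }x\in\R^N.
\end{equation}
Suppose that $\phi\in C^2(\overline\Omega_0)$ is positive in $\Omega_0$, with $\phi=0$ and $\nabla\phi\ne0$ on $\partial\Omega_0$. Then among the bounded global solutions with $u_0=\sigma\phi$, $\sigma>0$, all but countably many converge locally uniformly to a constant zero of $f$.
\end{thm}

\begin{remark}\rm
For the countably many exceptional $\sigma$ we do not prove that $c(t)$ and $\gamma(t)$ converge. By Theorem \ref{thm:example}, this cannot follow from \eqref{key} alone.
\end{remark}

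Section 2 recalls the weak formulation and proves Theorem \ref{thm:main}. Section 3 gives a symmetry result for \eqref{ell} that needs no decay rate. Theorems \ref{thm:radial} and \ref{thm:order} are proved in section 4, and Theorem \ref{thm:example} in section 5.

\section{Basic results and the general theorem}

A weak solution of \eqref{p} is a function $u\ge0$, belonging to $H^1\cap L^\infty$ on each strip $(0,T)\times\R^N$, such that
\begin{equation}\label{weak}
\partial_t(u+\mu^{-1}\chi)=\Delta u+f(x,u)
\end{equation}
in distributions. Here $0\le\chi\le1$, $\chi=1$ where $u>0$, and $u+\mu^{-1}\chi$ has the initial value $u_0+\mu^{-1}1_{\Omega_0}$. We set $\Omega(t)=\{u(t,\cdot)>0\}$. On any time interval where $u$ is bounded we may cut $f$ off above the range of $u$, and so assume $|f_u|\le L$.

We use the following known facts. They are stated for $\mu<\infty$; the counterparts of (b), (c) and of the comparison principle for $\mu=\infty$ are classical.

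\smallskip
(a) (\cite{DG}; see also \cite[section 2]{DDG}.) The weak solution exists, is unique and obeys the comparison principle, and $\Omega(t)$ is bounded. Given $T$, let $B$ be a large ball. Then $u$ is the weak $H^1$ limit on $(0,T)\times B$ of the solutions $U_m\ge0$ of
\begin{equation}\label{app}
\alpha_m'(U)U_t=\Delta U+f(x,U),\qquad U|_{\partial B}=0,\qquad U(0,\cdot)=u_0,
\end{equation}
where the $\alpha_m$ are smooth and $\alpha_m'\ge1$.

(b) (\cite{DiB}; see also \cite{CE}.) Bounded weak solutions of \eqref{weak} have an interior modulus of continuity depending only on $N,\mu,L$ and $\sup u$. Hence a bounded global solution is uniformly continuous on $[1,\infty)\times\R^N$. It is classical where it is positive.

(c) (\cite{DMW}; for the Cauchy problem the reflection argument goes back to Jones \cite{J}.) Let $f=f(u)$. Then $\overline\Omega_0\subset\Omega(t)\subset\Omega(t')$ for $0<t<t'$, and each function $v=u(t,\cdot)$ satisfies
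\begin{equation}\label{refl}
v(x)\le v(x^\Pi)\quad\text{if $x\in\Pi$ and $\Pi$ is an open half-space disjoint from $K$},
\end{equation}
where $x^\Pi$ is the reflection of $x$ in $\partial\Pi$.

\smallskip
The H\"older condition on $f'$ made in \cite{DMW} is not needed in (c). The inclusions follow by comparison with the reaction $-Lu$, and \eqref{refl} is inherited from \eqref{app} when $B$ is centered in $K$.

Put $F(x,s)=\int_0^sf(x,r)\,dr$ and $E(w)=\int(\frac12|\nabla w|^2-F(x,w))\,dx$. We shall use the standard identity
\begin{equation}\label{lattice}
E(\min\{w_1,w_2\})+E(\max\{w_1,w_2\})=E(w_1)+E(w_2),
\end{equation}
and the inequality
\begin{equation}\label{gap}
E(w)-E(P)\le\mathcal A(w)\quad\text{for }0\le P\le w,
\end{equation}
which is immediate from the definitions. The idea of the next lemma is to compare a solution with its minimum over later times.

\begin{lem}\label{lem:key}
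Let $U$ solve \eqref{app}, and let $0<\varepsilon<T$. There is $P\in H^1(\varepsilon,T;L^2(B))$ such that $0\le P\le U$, $P_t\ge0$ and
\[
\int_\varepsilon^T\!\!\int_B(U_t-P_t)^2\le\mathcal A(U(\varepsilon)).
\]
The same holds, with $B=\R^N$, for the Cauchy problem with $0\le u_0\in H^1\cap L^\infty$.
\end{lem}

\begin{proof}
Let $G=\Delta U+f(x,U)$, so that $G=bU_t$ with $b\ge1$. By parabolic regularity $U_t$ and $G$ belong to $C([\varepsilon,T];L^2)$, and
\begin{equation}\label{diss}
\int_\varepsilon^T\!\!\int GU_t=E(U(\varepsilon))-E(U(T)).
\end{equation}
Take a uniform partition $\varepsilon=t_0<\dots<t_n=T$, write $U^k=U(t_k)$, and define
\[
P^n=U^n,\qquad P^k=\min\{U^k,P^{k+1}\},\qquad w^k=P^{k+1}-P^k .
\]
Then $w^k=(P^{k+1}-U^k)^+$. Therefore
\[
0\le w^k\le(U^{k+1}-U^k)^+,\qquad \max\{U^k,P^{k+1}\}=U^k+w^k .
\]
By \eqref{lattice}, Taylor's formula and an integration by parts,
\[
E(P^k)-E(P^{k+1})=E(U^k)-E(U^k+w^k)\le\int G(t_k)w^k+\frac L2\int(w^k)^2 .
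\]
We sum over $k$, noting that $\|w^k\|_{L^2}=O(1/n)$. Since $0\le P^0\le U(\varepsilon)$, \eqref{gap} and \eqref{diss} give
\begin{equation}\label{disc}
\int_\varepsilon^T\!\!\int GU_t\le\mathcal A(U(\varepsilon))+\sum_{k=0}^{n-1}\int G(t_k)w^k+O(1/n).
\end{equation}

The piecewise linear interpolants of the $P^k$ are bounded in $H^1(\varepsilon,T;L^2)$. Let $P$ be a weak limit as $n\to\infty$. Then $0\le P\le U$ and $0\le P_t\le(U_t)^+$, and \eqref{disc} becomes
\[
\int_\varepsilon^T\!\!\int bU_t(U_t-P_t)\le\mathcal A(U(\varepsilon)).
\]
Finally $P_t(U_t-P_t)\ge0$, so $bU_t(U_t-P_t)\ge(U_t-P_t)^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}:} (i) In Lemma \ref{lem:key} we have $E(U(\varepsilon))\le E(u_0)$ and $U(\varepsilon)\to u_0$ in $L^2$. Hence $\limsup_{\varepsilon\to0}\mathcal A(U(\varepsilon))\le\mathcal A(u_0)$. We take weak limits of $P$, first as $\varepsilon\to0$, then as $m\to\infty$ if $\mu<\infty$, and then as $T\to\infty$. The order relations are preserved, and \eqref{key} follows from weak lower semicontinuity.

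(ii) The function $p$ is bounded and monotone in $t$, so it converges in $L^2_{loc}(\R^N)$ as $t\to\infty$. For $z=u-p$ and $\tau>0$,
\[
\|z(t+\tau)-z(t)\|_{L^2}^2\le\tau\int_t^\infty\!\!\int z_t^2\to0\quad\text{as }t\to\infty.
\]
Thus $u(t+\tau)-u(t)\to0$ in $L^2_{loc}$. Let $t_n\to\infty$. By (b), along a subsequence
\begin{equation}\label{limit}
u(t_n+t,x)\to v(x)\quad\text{locally uniformly in }(t,x)\in\R\times\R^N,
\end{equation}
with a limit independent of $t$. We may also assume that $\chi(t_n+\cdot,\cdot)$ converges weakly-$*$ to some $\chi_\infty$ with values in $[0,1]$. By \eqref{weak}, for $\eta\in C_c^\infty(\R^N)$,
\[
\mu^{-1}\frac d{dt}\int\chi_\infty\eta=\int\big(v\Delta\eta+f(x,v)\eta\big)\quad\text{on }\R.
\]
The right side is a constant and $\int\chi_\infty\eta$ is bounded, so the constant is zero. Hence $v$ solves \eqref{ell}, classically by elliptic regularity. If $x_0\notin\Omega_\infty$, then $v(x_0)=0$, and $v\equiv0$ by the strong maximum principle. \hfill$\Box$

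\section{A condition for radial symmetry}

\begin{prop}\label{prop:sym}
Let $N\ge2$, let $f=f(u)$ be $C^1$, and let $K$ be compact and convex. Suppose that $v$ is a bounded nonnegative solution of $\Delta v+f(v)=0$ in $\R^N$ satisfying \eqref{refl}. Then $v$ is a constant or a ground state centered in $K$.
\end{prop}

We use moving planes. The usual maximum principle near infinity is unavailable, and we replace it by an identity for the midpoints of chords of level sets. This identity is an infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}. The curvature of the level sets is obtained from rotational derivatives, a device also used by Liang and Zhen \cite{LZ} for spreading fronts.

\begin{proof}
Assume that $v$ is not constant and that $K\subset\overline B_R$. By \eqref{refl}, for every unit vector $e$,
\begin{equation}\label{rough}
\begin{gathered}
v\text{ is nonincreasing in the direction $e$ on }\{x\cdot e>R\},\\
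v(y)\le v(x)\quad\text{if }|y|\ge|x|+2R.
\end{gathered}
\end{equation}
For the second assertion, reflect in the bisector of $x$ and $y$. Thus $v\to\beta:=\inf v$ at infinity, $f(\beta)=0$ and $v>\beta$. The strong maximum principle gives $\partial_ev<0$ on $\{x\cdot e>R\}$. Note also that $\nabla v$ is bounded.

\smallskip\noindent{\bf Step 1:} {\it The level sets near infinity.}
For $|x|>R$ put $q=|\nabla v|>0$ and $n=-\nabla v/q$. Then $x\cdot n>0$, and $|x\cdot e|\le R$ for unit vectors $e\perp n$. So
\begin{equation}\label{normal}
|x\wedge n|=|x-(x\cdot n)n|\le R .
\end{equation}

Let $|x_k|\to\infty$ and $e_k=x_k/|x_k|\to e$. By Harnack's inequality, a subsequence of $-\partial_{e_k}v(x_k+\cdot)/q(x_k)$ converges to a positive entire solution of $\Delta\varphi+f'(\beta)\varphi=0$ with $\varphi(0)=1$. Hence $f'(\beta)\le0$. If $f'(\beta)<0$, we apply the theorem of Li and Ni \cite{LN}: a solution $v>\beta$ tending to $\beta$ is radial and strictly decreasing about some point when $f'\le0$ near $\beta$. The center lies in $K$ by \eqref{refl}. So we assume $f'(\beta)=0$ from now on.

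Then $\varphi\equiv1$. By \eqref{normal} and elliptic estimates, $\nabla v(x_k+\cdot)/q(x_k)\to-e$ in $C^1_{loc}$. The components of $x\wedge\nabla v$ also solve the linearized equation, and are bounded by $Rq$. After the same translation and normalization, they converge in $C^1_{loc}$ along a subsequence to bounded harmonic functions, that is, to constants. Hence $\nabla n\to0$ and $\nabla(x\wedge n)\to0$ at infinity. Expanding $\partial_\xi(x\wedge n)$, and using \eqref{normal} and $\partial_\xi n\perp n$, we obtain
\begin{equation}\label{curv}
|x|\,\partial_\xi n=\xi-(\xi\cdot n)n+o(1)\quad\text{as }|x|\to\infty,\text{ uniformly for }|\xi|=1.
\end{equation}

Choose any orthonormal coordinates $x=(x_1,x')$, and let $e_1$ be the first basis vector. For large $r$ set
\[
\Sigma_r=\{v=v(re_1)\},\qquad\Lambda_r=\{v\ge v(re_1)\},\qquad Q=Q(r)=-\partial_1v(re_1).
\]
In what follows $o(1)$ refers to $r\to\infty$ and is uniform on $\Sigma_r$. By \eqref{rough}, $\Sigma_r$ is a radial graph on which $\big||x|-r\big|\le2R$. By \eqref{curv} its principal curvatures are $(1+o(1))/r$, so $\Lambda_r$ is strictly convex. The tangential gradient of $\log q$ equals $\partial_nn=o(1/r)$, and therefore $q=(1+o(1))Q$ on $\Sigma_r$.

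Let $X(r,\theta)$ be the point of $\Sigma_r$ where $n=\theta\in S^{N-1}$. The map $X$ is $C^1$. Differentiating $v(X)=v(re_1)$ and $n(X)=\theta$, we find
\begin{equation}\label{gauss}
X_r=\theta+o(1),\qquad|\nabla_\theta X|\le Cr,\qquad dS=(1+o(1))r^{N-1}d\theta .
\end{equation}

\smallskip\noindent{\bf Step 2:} {\it Midpoints of chords.}
Let $x=X(r,\theta)$ with $\theta_1>0$. The line through $x$ parallel to $e_1$ meets $\Sigma_r$ in one other point $\hat x=(2\zeta(x)-x_1,x')$. The midpoint coordinate $\zeta$ is $C^1$, and $|\zeta|\le R$ by \eqref{refl}. Let $*$ denote the change of sign of the first component, and put
\[
a_+=-\partial_1v(x),\qquad a_-=\partial_1v(\hat x),\qquad D=\nabla v(x)-\nabla v(\hat x)^* .
\]
Differentiating $v(x)=v(\hat x)$ gives
\begin{equation}\label{D}
D=2a_-\nabla\zeta .
\end{equation}
We claim that
\begin{equation}\label{slopes}
\nabla v(x),\ \nabla v(\hat x)^*=-Q(\theta+o(1)),\qquad a_\pm=(1+o(1))Q\theta_1 .
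\end{equation}
In view of \eqref{normal} and Step 1, only $a_-/a_+\to1$ needs proof. We argue along a sequence of chords, of lengths $\ell$. If $\ell\to\infty$, then \eqref{normal} gives $|n_1|=(1+o(1))\ell/(2r)$ at both ends. If $\ell$ is bounded, then along the chord $n_1=O(1/r)$, $q=(1+o(1))Q$ and $\nabla q=o(Q)$. So by \eqref{curv},
\[
\partial_{11}v=-\partial_1(qn_1)=-(1+o(1))Q/r .
\]
As $v(x)=v(\hat x)$, both $a_\pm$ equal $(1+o(1))Q\ell/(2r)$. This proves \eqref{slopes}.

Now use $x'$ and $s=v(x)$ as independent variables. On either sheet of the level sets, the chain rule gives
\[
\operatorname{div}_{x'}(\nabla'v)+\partial_s\big(\tfrac12|\nabla v|^2\big)=\Delta v=-f(s),
\]
where $\nabla'v=(\partial_2v,\dots,\partial_Nv)$. Hence the field
\[
\mathbf J=\Big(\nabla'v(x)-\nabla'v(\hat x),\ \tfrac12|\nabla v(x)|^2-\tfrac12|\nabla v(\hat x)|^2\Big)
\]
is divergence free in $(x',s)$. It tends to zero as $\theta_1\to0$. In these variables
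\[
2\nabla_{x'}\zeta=\frac{\nabla'v(x)}{a_+}-\frac{\nabla'v(\hat x)}{a_-},\qquad2\zeta_s=\frac1{a_-}-\frac1{a_+},
\]
and multiplying out, we get
\begin{equation}\label{J}
\mathbf J\cdot\nabla_{(x',s)}\zeta=\frac14\Big(\frac1{a_+}+\frac1{a_-}\Big)|D|^2 .
\end{equation}

\smallskip\noindent{\bf Step 3:} {\it A growth estimate.}
Fix a large $r_0$, a number $\lambda$ and a sign, and let $\varphi=(\pm(\zeta-\lambda))^+$. Suppose that $\varphi$ vanishes on $\Sigma_{r_0}$, but not identically for $r>r_0$. Define
\[
H(r)=\int\varphi^2\theta_1^2\,d\theta,\qquad I(r)=\pm\frac12\int\varphi\,\big(|\nabla v(\hat x)|^2-|\nabla v(x)|^2\big)\,dx' .
\]
Both integrals are over the part of $\Sigma_r$ where $\theta_1>0$, and $dx'=\theta_1dS$. Clearly
\begin{equation}\label{upper}
H\le C,\qquad I\le Cr^{N-1}.
\end{equation}
Apply the divergence theorem to $\pm\varphi\mathbf J$ between two levels, in the region $\theta_1>\varepsilon$, and let $\varepsilon\to0$. The lateral term disappears, because $\mathbf J\to0$ there while the lateral area stays bounded. Since $ds=-Q\,dr$, \eqref{gauss}, \eqref{slopes} and \eqref{J} give
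\begin{equation}\label{I'}
I(r_0)=0,\qquad I'=\big(\tfrac12+o(1)\big)r^{N-1}\int_{\{\varphi>0\}}|D|^2d\theta\quad\text{a.e.}
\end{equation}
By \eqref{D} and the assumption on $\varphi$, we have $I>0$, and so $H>0$, for all large $r$.

Let $W=Q^2r^{N-1}$. By \eqref{gauss}--\eqref{slopes}, both $H'$ and $I/W$ have the form
\[
\pm\frac1Q\int\varphi\,\theta_1\,D\cdot(\theta+o(1))\,d\theta .
\]
The Cauchy--Schwarz inequality and \eqref{I'} then yield
\[
H'\ge\frac IW-o(1)\sqrt{\frac{HI'}W}\ge\frac I{2W}-o(1)\frac{HI'}I .
\]
So for each fixed $\delta>0$ and almost all large $r$,
\begin{equation}\label{growth}
\big(\log(HI^\delta)\big)'\ge\frac I{2WH}+\frac{\delta I'}{2I}\ge\sqrt{\frac{\delta I'}{WH}}\ge0 .
\end{equation}

The function $\theta_1$ is the first Dirichlet eigenfunction of the hemisphere, and $\theta_1\varphi\in H^1_0$ there. The gap to the second eigenvalue therefore gives a Poincar\'e inequality for $\varphi$ with respect to the measure $\theta_1^2d\theta$. If, for a given $r$, $\varphi$ vanishes on at least half of this measure, then
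\begin{equation}\label{poinc}
H\le C\int|\nabla_\theta\varphi|^2\theta_1^2\,d\theta\le\frac{Cr^2}{Q^2}\int_{\{\varphi>0\}}|D|^2d\theta\le\frac{Cr^2I'}W .
\end{equation}

\smallskip\noindent{\bf Step 4:} {\it Moving planes.}
Write $v^\lambda(x)=v(2\lambda-x_1,x')$, and let
\begin{align*}
\lambda_+&=\inf\{\lambda:\ v\le v^\nu\text{ on }\{x_1>\nu\}\text{ for all }\nu\ge\lambda\},\\
\lambda_-&=\sup\{\lambda:\ v\le v^\nu\text{ on }\{x_1<\nu\}\text{ for all }\nu\le\lambda\}.
\end{align*}
Then $\partial_1v<0$ for $x_1>\lambda_+$ and $\partial_1v>0$ for $x_1<\lambda_-$. So $-R\le\lambda_-\le\lambda_+\le R$.

Suppose that $\lambda_-<\lambda_+$. Then $v\not\equiv v^{\lambda_+}$, since otherwise $\lambda_-=\lambda_+$. By the strong maximum principle and the Hopf lemma, $v<v^{\lambda_+}$ for $x_1>\lambda_+$, and $\partial_1v<0$ for $x_1=\lambda_+$. Hence $v\le v^\lambda$ on $\Lambda_{r_0}\cap\{x_1>\lambda\}$ for all $\lambda$ near $\lambda_+$. By the definition of $\lambda_+$, there are $\lambda_1$ arbitrarily close to $\lambda_+$ for which the inequality fails at some point outside $\Lambda_{r_0}$. By strict convexity, it fails somewhere on $\Sigma_r\cap\{x_1>\lambda\}$ exactly when $\zeta>\lambda$ somewhere on $\Sigma_r$. Thus Step 3 applies to $\varphi_1=(\zeta-\lambda_1)^+$. In the same way it applies to $\varphi_2=(\lambda_2-\zeta)^+$ with some $\lambda_2$ close to $\lambda_-$, and we may take $\lambda_2<\lambda_1$.

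Since $\varphi_1\varphi_2=0$, for each $r$ at least one of the two functions satisfies \eqref{poinc}. Adding the two inequalities \eqref{growth} and integrating, we get
\[
\log\big(H_1H_2(I_1I_2)^\delta\big)\ge c\sqrt\delta\,\log r-C_\delta,
\]
where $c>0$ does not depend on $\delta$. By \eqref{upper} the left side is at most $2\delta(N-1)\log r+C$. This is a contradiction for small $\delta$.

Hence $\lambda_-=\lambda_+$. So $v$ is symmetric about a hyperplane orthogonal to $e_1$, with $\partial_1v\ne0$ off that hyperplane. The direction $e_1$ was arbitrary, and all these hyperplanes contain the maximum point of $v$. Therefore $v$ is a ground state, and its center lies in $K$ by \eqref{refl}.
\end{proof}

\section{Classification of limits and sharp thresholds}

In this section $N\ge2$, $f=f(u)$ and $F(s)=\int_0^sf$.

\subsection{Proof of Theorem \ref{thm:radial}}
By \eqref{refl}, $u(t,x)\le u(t,\bar x)$, where $\bar x$ is the point of $K$ nearest to $x$. So $M(t)=\max u(t,\cdot)$ is attained in $K$. It is continuous for $t\ge1$.

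If $u(t_n,\cdot)\to v$, then $v$ satisfies \eqref{refl}, and it is stationary by Theorem \ref{thm:main}. By Proposition \ref{prop:sym}, $v=V_c(|\cdot-y|)$ is a constant or a ground state, with $y\in K$ and $c=\lim M(t_n)$. Every $c\in[c_*,c^*]$ arises in this way. If $c\in(c_*,c^*)$ and $V_c$ were constant, then $f(c)=0$. The maximum principle would keep $M\le c$ after any time at which $M<c$, contrary to $c<c^*$.

For $t\ge1$ let $c(t)$ be the point of $[c_*,c^*]$ nearest to $M(t)$. For integers $j\ge1$ let $\gamma(j)\in K$ be a maximum point of $u(j,\cdot)$, and interpolate linearly. Extend both functions by constants to $[0,1]$. Along a sequence as above, $c(t_n)\to c$. If $v$ is a ground state, then also $\gamma(t_n)\to y$, by \eqref{limit}. The asserted convergence follows from compactness and the continuity of $V_c$ in $c$. \hfill$\Box$

\subsection{Sharp thresholds}
Du and Lou \cite{DL} obtain sharpness in the bistable case by comparing a solution with small translates of a smaller one. The next two lemmas make this idea work for arbitrary $f$.

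\begin{lem}\label{lem:slide}
Let $v$ be a ground state, and let $\tilde v$ be a ground state or a constant solution. If $\tilde v\ge v(\cdot+\xi)$ for all $|\xi|\le\varepsilon$, where $\varepsilon>0$, then $\tilde v\ge\max v$ in $\R^N$.
\end{lem}

\begin{proof}
Suppose first that $\tilde v(\infty)>v(\infty)$. The set of $\xi$ with $v(\cdot+\xi)\le\tilde v$ is nonempty and closed. It is open by the strong maximum principle and the gap at infinity. So it is $\R^N$, and the conclusion follows.

It remains to exclude $\tilde v(\infty)=v(\infty)$. In that case both functions are ground states. Let $V,\tilde V$ be their profiles, and define $\rho(r)$ by $\tilde V(\rho(r))=V(r)$. Comparing superlevel sets, we see that $\rho(r)\ge r+\varepsilon$. Put
\[
q=-V'(r),\qquad\tilde q=-\tilde V'(\rho(r)),\qquad Z=\tilde q^2-q^2 .
\]
Then $\rho'=q/\tilde q$ and
\[
Z'=2(N-1)\Big[q^2\Big(\frac1r-\frac1\rho\Big)-\frac{q(\tilde q-q)}\rho\Big].
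\]
We have $Z(0)>0$, and $Z'>0$ at any zero of $Z$. Hence $Z>0$, $0\le\rho'<1$ and $\int_0^\infty(1-\rho')\,dr\le\rho(0)$. Moreover $2q(\tilde q-q)\le Z\le2\tilde q^2(1-\rho')$. So $Y=r^{N-1}Z$ satisfies, for $r\ge1$ and some $c>0$,
\[
\frac{Y'}Y\ge\frac{c\,q^2}{r^2Z}\ge\frac c{r^2}\Big(\frac1{2(1-\rho')}-1\Big).
\]
By the Cauchy--Schwarz inequality,
\[
(\log R)^2\le\rho(0)\int_1^R\frac{dr}{r^2(1-\rho')}.
\]
Thus $\log Y(R)\ge c'(\log R)^2-C$ with $c'>0$. This contradicts $Y(R)\le CR^{N-1}$.
\end{proof}

\begin{lem}\label{lem:record}
Let $u$ be a bounded global solution. If $\omega(u)$ contains a ground state of height $c$, then $f(c)>0$ and $F(s)<F(c)$ for all $s\in[0,c)$.
\end{lem}

\begin{proof}
Let $u(t_n,\cdot)$ converge to this ground state, and let $\beta=V_c(\infty)$. The equation for $V_c$ shows that $f(c)>0$ and that $\frac12V_c'^2+F(V_c)$ is strictly decreasing. So $F<F(c)$ on $[\beta,c)$, and it is enough to prove $F\le F(\beta)$ on $[0,\beta]$.

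Suppose this fails. Choose a regular value of $F$ between $F(\beta)$ and $\max_{[0,\beta]}F$, and let $s$ be its largest preimage in $[0,\beta]$. Then
\[
0<s<\beta,\qquad f(s)<0,\qquad F<F(s)\text{ on }(s,\beta].
\]
There are $r_n\to\infty$ with $u(t_n,r_ne_1)=s$. By (b), a subsequence of $u(t_n+t,r_ne_1+x)$ converges locally uniformly to a function $U$, which solves $U_t=\Delta U+f(U)$ where it is positive. Each $u(t,\cdot)$ satisfies \eqref{rough}. Hence $U$ depends only on $(t,x_1)$, is nonincreasing in $x_1$, and $U(0,\cdot)\le\beta$. By Theorem \ref{thm:main}(i), $U_t\ge0$.

So $w=U(0,\cdot)$ satisfies $w(0)=s$, $w'\le0$ and $w''+f(w)\ge0$ on $(-\infty,0]$. It follows that $\frac12w'^2+F(w)$ is nonincreasing there, whence $F(w(-\infty))\ge F(s)$. This forces $w\equiv s$ on $(-\infty,0]$. But then $f(s)\ge0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:order}:}
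By continuity and comparison, there is $\varepsilon>0$ such that
\[
u(t,x+\xi)\le\tilde u(t+\tau,x)\quad\text{for }t\ge0,\ x\in\R^N,\ |\xi|\le\varepsilon .
\]
If $u$ converges to a constant, \eqref{sep} follows at once. Otherwise, by Theorem \ref{thm:radial}, $\omega(u)$ contains ground states $v$ of heights $c$ equal or arbitrarily close to $c^*$. Take $t_n\to\infty$ with $u(t_n,\cdot)\to v$ and $\tilde u(t_n+\tau,\cdot)\to\tilde v$. Lemma \ref{lem:slide} gives $\tilde v\ge c$.

By Lemma \ref{lem:record}, every $c'<c$ close to $c$ satisfies $f(c')>0$ and $F<F(c')$ on $[0,c')$. Hence the solution of $w''+f(w)=0$, $w(0)=c'$, $w'(0)=0$ decreases and reaches $0$ with nonzero slope. For large $\rho$ the same is true of the solution of the radial equation with these data at $r=\rho$. Extended by $c'$ to $B_\rho$, it is a compactly supported stationary lower solution $\Psi$, with $\Psi(0)=\max\Psi=c'$. Given $x$, we have $\tilde u(t_n+\tau,\cdot)>\Psi(\cdot-x)$ on the support of the latter for large $n$. Thus $\tilde u(t,x)\ge c'$ for all later $t$. This proves \eqref{sep}.

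Now let $u_\sigma$ have the initial function $\sigma\phi$, and let $\sigma<\sigma'$. The Dirichlet solution of $w_t=\Delta w-Lw$ in $\Omega_0$ with $w(0)=\sigma'\phi$ lies below $u_{\sigma'}$, and tends to $\sigma'\phi$ in $C^1(\overline\Omega_0)$ as $t\to0$. Together with (c), this gives $u_{\sigma'}(\tau,\cdot)>\sigma\phi$ on $\overline\Omega_0$ for small $\tau>0$. By \eqref{sep}, the open intervals
\[
\Big(\inf_x\liminf_{t\to\infty}u_\sigma(t,x),\ \limsup_{t\to\infty}\max u_\sigma(t,\cdot)\Big)
\]
are pairwise disjoint. So all but countably many are empty. For such $\sigma$, $\omega(u_\sigma)$ is a single constant, which is a zero of $f$ by Theorem \ref{thm:main}. \hfill$\Box$

\section{A bounded solution that does not converge}

We prove Theorem \ref{thm:example}. The reaction on $[-1,1]$ will have a segment of stationary states, along which the solution is driven by the difference of the heat fluxes to the left and to the right. Widely spaced sources on the right prevent these fluxes from balancing. The basic results of \cite[section 2]{DL}, namely existence, comparison and the boundedness of $g'$ and $h'$, hold with the same proofs for $f(x,u)$. So does continuous dependence on the data.

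\smallskip\noindent{\bf Step 1:} {\it The nonlinearity.}
Let $\theta=1/2$. The number $\delta\in(0,1/16)$ will be fixed in Step 5, depending only on $\mu$. Choose smooth functions as follows.
\begin{itemize}
\item $f_0(u)=(u-\theta)k(u)$, where $k(0)=k(1)=0$, $k=1$ on $[\theta-\delta,\theta+\delta]$, and $0<k<1$ elsewhere in $(0,1)$.
\item $f_1>0$ on $(1/8,\theta-2\delta)$, and $f_1=0$ elsewhere.
\item $\lambda$ is even, positive on $(-1,1)$ and zero elsewhere. It is scaled so that the first positive eigenvalue of $-\psi''=\nu\lambda\psi$, $\psi'(\pm1)=0$, is $\nu=1$. The eigenfunction $\psi$ is odd and monotone. We normalize and extend it so that $\psi=\pm1$ for $\pm x\ge1$.
\item $0\le m\le1$, $m=1$ on each $[X_j,3X_j]$, and $m=0$ outside $\bigcup_{j\ge1}[X_j-1,3X_j+1]$. Here $X_{j+1}=e^{X_j}$, and $X_1$ is large, depending on $\delta$.
\end{itemize}
Set $f(x,u)=\lambda(x)f_0(u)+m(x)f_1(u)$. All solutions considered below take values in $[0,1]$.

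\smallskip\noindent{\bf Step 2:} {\it Every stationary solution $v$ on $\R$ satisfies one of}
\begin{equation}\label{types}
v<\theta-2\delta,\qquad v\equiv1,\qquad v=\theta+s\psi\ \text{ with }|s|\le\delta .
\end{equation}
First let $v\not\equiv0,\theta,1$ solve the Neumann problem on $[-1,1]$. Then $w=v-\theta$ is a Neumann eigenfunction with eigenvalue $1$ for the weight $\lambda k(v)\le\lambda$. The min-max principle for the weight $\lambda$, applied to the span of $1$ and $w$, forces $\int\lambda(1-k(v))w^2=0$. Thus $k(v)\equiv1$, and $w=s\psi$ with $|s|\le\delta$.

A stationary solution $v$ on $\R$ is constant on $(-\infty,-1]$. On $[1,\infty)$ it is concave, hence nondecreasing, and $0\le v'(1)\le1/(X_1-2)$. If $v(x_0)\ge\theta-2\delta$ for some $x_0\ge1$, then $v$ is affine and so constant beyond $x_0$. By uniqueness it is constant on $[1,\infty)$, and the previous paragraph applies. Otherwise $v<\theta-2\delta$ on $[1,\infty)$. As $X_1\to\infty$, such solutions can accumulate on $[-1,1]$ only at Neumann solutions with $v(1)\le\theta-2\delta$, that is, at $0$. So for large $X_1$ they satisfy $v<\theta-2\delta$ on $\R$.

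\smallskip\noindent{\bf Step 3:} {\it A threshold solution.}
Let $w$ solve $w''+\lambda f_0(w)=0$, $w(0)=1-\varepsilon$, $w'(0)=0$, with $\varepsilon>0$ small. It is even and concave, and vanishes at two points $\pm\ell$. As $f_1\ge0$, it is a stationary lower solution on $[-\ell,\ell]$. Choose an initial function $\phi\le1$, of class $C^2$ on a larger interval and with nonzero slopes at the ends, such that $\phi>w$ on $[-\ell,\ell]$. For the solutions with $u_0=\sigma\phi$, consider the subsets
\begin{gather*}
\{\sigma:\ \max u(t,\cdot)<\theta\text{ for some }t\},\\
\{\sigma:\ u(t,\cdot)>w\text{ on }[-\ell,\ell]\text{ for some }t\}
\end{gather*}
of $(0,1]$. They are relatively open and nonempty, and disjoint by comparison. Fix $\sigma\in(0,1]$ in neither set.

Suppose, for a contradiction, that the corresponding solution converges locally uniformly. Its limit $v$ satisfies \eqref{types}, and $v\not\equiv1$ by the choice of $\sigma$. If $v<\theta-2\delta$, then for large $t$ the function $(u-\theta+\delta)^+$ vanishes on $[-1,1]$ and is a compactly supported subsolution of the heat equation. It tends to $0$ uniformly, again contrary to the choice of $\sigma$. Hence
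\[
u(t,\cdot)\to\theta+s\psi\quad\text{for some }|s|\le\delta .
\]

\smallskip\noindent{\bf Step 4:} {\it The fluxes.}
Let $Q_\pm(t)=\mp\int_0^tu_x(\tau,\pm1)\,d\tau$. Since $\psi''=-\lambda\psi$ and $\int\lambda\psi=0$,
\[
\frac d{dt}\int_{-1}^1\psi u=Q_-'-Q_+'-\int_{-1}^1\lambda\psi\,(u-\theta)(1-k(u)).
\]
For large $t$ the last integrand is zero if $|s|<\delta$. If $|s|=\delta$, it is zero or has the sign of $s$. Therefore
\begin{equation}\label{balance}
Q_+-Q_-\le C\ \text{ if }s>0,\qquad Q_--Q_+\le C\ \text{ if }s\le0 .
\end{equation}

We recall the classical self-similar solution of the Stefan problem on $y>0$ with boundary value $a>0$:
\[
U_a(t,y)=a\Big(1-\frac{\operatorname{erf}(y/(2\sqrt t))}{\operatorname{erf}\xi}\Big)^+,\qquad\sqrt\pi\,\xi e^{\xi^2}\operatorname{erf}\xi=\mu a .
\]
Its total enthalpy $\int U_a\,dy+2\xi\sqrt t/\mu$ equals $\kappa(a)\sqrt t$, where $\kappa(a)=2\xi e^{\xi^2}/\mu$ is continuous and strictly increasing in $a$. We compare $u$ with these solutions in the variable $y=|x|-1$.

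For $x<-1$ there is no reaction, and $u(t,-1)\to\theta-s$. The subsolution argument of Step 3 gives $\sup_{x\le-1}u\to\theta-s$. So for each small $\varepsilon>0$, $u$ eventually lies there between time shifts of $U_{\theta-s\pm\varepsilon}$. Hence
\begin{equation}\label{left}
Q_-(t)=\int_{g(t)}^{-1}u\,dx-\frac{g(t)}\mu+O(1)=(\kappa(\theta-s)+o(1))\sqrt t .
\end{equation}
For $x>1$ we have $f\ge0$, so $u$ eventually lies above a time shift of $U_{\theta+s-\varepsilon}$. Thus
\begin{equation}\label{right}
Q_+(t)\ge(\kappa(\theta+s)-o(1))\sqrt t-S(t),\qquad S(t)=\int_0^t\!\!\int mf_1(u).
\end{equation}

\smallskip\noindent{\bf Step 5:} {\it The contradiction.}
Suppose that $s>0$. The lower bound by $U_{\theta+s-\varepsilon}$ gives $u>\theta-2\delta$ for $1\le x\le c\sqrt t$ and large $t$, with some $c>0$. Hence the $j$-th component of the support of $m$ contributes at most $CX_j^3$ to $S$ over all time. For large $j$ define $T_j$ by $h(T_j)=X_{j+1}-1$. As $h'$ is bounded, $T_j\ge c\,e^{X_j}$. So $S(T_j)\le CX_j^3=o(\sqrt{T_j})$. By \eqref{left} and \eqref{right}, $Q_+(T_j)-Q_-(T_j)\to\infty$, contrary to \eqref{balance}.

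Suppose that $s\le0$. Since $\theta+s>3/8$, comparison with $U_{3/8}$ gives a constant $C_0$, depending only on $\mu$, such that for large $j$
\[
u(t,x)\ge1/4\quad\text{for }1\le x\le3X_j,\ t\ge C_0X_j^2 .
\]
The solution of $y'=f_1(y)$, $y(0)=1/4$, exceeds $\theta-3\delta$ after a fixed time. We have $m=1$ on $[X_j,3X_j]$, and $X_j\to\infty$. So comparison over time intervals of this fixed length gives, for large $j$,
\[
u(t,2X_j)\ge\theta-3\delta\quad\text{for }t\ge2C_0X_j^2 .
\]
For these $t$ we also have $u(t,1)\le\theta+\delta$.

Put $d=2X_j-1\ge X_j$. Multiply \eqref{weak} by $(2X_j-x)/d$ and integrate over $(0,t)\times(1,2X_j)$. Since $f\ge0$ there,
\[
Q_+(t)\le\Big(1+\frac1\mu\Big)d+\frac1d\int_0^t\big(u(\tau,1)-u(\tau,2X_j)\big)d\tau
\le\Big(1+\frac1\mu+2C_0\Big)d+\frac{4\delta t}d .
\]
At $t_j=d^2/\delta$ this reads $Q_+(t_j)\le C_1\sqrt{\delta t_j}$, where $C_1=5+\mu^{-1}+2C_0$ depends only on $\mu$. We fix $\delta$ so that $C_1\sqrt\delta<\kappa(\theta)$. As $\kappa(\theta-s)\ge\kappa(\theta)$, \eqref{left} gives $Q_-(t_j)-Q_+(t_j)\to\infty$, again contrary to \eqref{balance}.

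So $u$ does not converge. By the compactness in Theorem \ref{thm:main}(ii), $\omega(u)$ has more than one element. \hfill$\Box$

\end{document}
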